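\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\wt}{wt}
\newcommand{\ff}{\mathbb F}
\newcommand{\cC}{\mathscr C}

\begin{document}
\title{The bandwidth of error-correcting repair for Reed-Solomon codes over small fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A node of a full-length Reed-Solomon (RS) code of fixed rate can be repaired from a constant number of bits per helper. We ask how many of the helpers may give wrong answers. First, we construct a repair scheme that downloads $O(1/\epsilon)$ bits per helper and corrects $n^{1-\epsilon}$ adversarial errors in polynomial time. It works at every fixed rate, provided that the symbol field has a subfield of suitable size. Second, we prove a matching bound for linear repair of every RS code, over any finite field and with any evaluation points. For full-length codes over $\ff_{2^L}$, with $L$ a power of two, it follows that the optimal bandwidth of linear repair with $e$ errors is $\Theta(n\log n/\log(n/(e+1)))$ bits for all $e$.

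We also prove that in fixed characteristic and at fixed rates above $1/2$, even a nonlinear scheme cannot correct a constant fraction of errors with a constant number of bits per helper.
\end{abstract}

\section{Introduction}

A storage system protected by an erasure code must regularly rebuild a lost node from the surviving ones. The traffic that this creates, known as the repair bandwidth, has been studied extensively since \cite{Dimakis}. In a large system some helpers will return corrupted data, and the rebuilt node should be correct nevertheless. This paper determines the price of that requirement for Reed-Solomon (RS) codes over small fields.

Let $F$ be a finite field, let $\Omega\subseteq F$ be a set of $n$ points, and let
$$
\cC=\mathrm{RS}_F(n,k,\Omega)=\{(f(x))_{x\in\Omega}: f\in F[x],\ \deg f<k\}.
$$
We write $r=n-k$ and call the code \emph{full-length} if $\Omega=F$. Node $x$ stores the coordinate $c_x$ of a codeword $c$. A \emph{repair scheme} for a node $\alpha$ assigns to each helper $x\ne\alpha$ a function $\phi_x$, and the helper answers with $\phi_x(c_x)$. A helper that is not contacted has a constant function. The scheme \emph{corrects $e$ errors} if $c_\alpha$ can be found whenever at most $e$ answers are replaced by arbitrary values. Equivalently, the answers for two codewords with different values of $c_\alpha$ differ in more than $2e$ places. The scheme is \emph{linear} if the functions $\phi_x$ are linear over some subfield of $F$, and hence over the prime field. Its \emph{bandwidth} is the total number of bits in the answers. Logarithms without a subscript are binary.

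For large nodes the problem is well understood. If a node holds $\ell$ symbols of a subfield, then repair from $d$ helpers with $e$ errors requires $d\ell/(d-2e-k+1)$ such symbols \cite{Pawar,Rashmi}. Array codes that meet this bound were given in \cite{YeBarg}. Chen, Ye, and Barg \cite{CYB} met it with the RS codes of \cite{TYB}. Thus, in this regime, $e$ errors cost exactly as much as $2e$ unavailable helpers. However, these RS codes have node size exponential in $n\log n$, and by \cite{TYB} a superexponential size cannot be avoided at a fixed rate.

RS codes are normally used over fields of size comparable to $n$. For the full-length code over $F=\ff_{q^\ell}$ with $r\ge n/q$, Guruswami and Wootters \cite{GW} showed that it suffices to download one symbol of $\ff_q$ from each helper, namely
\begin{equation}\label{eq:GW}
\tr_{F/\ff_q}\big(c_x/(x-\alpha)\big);
\end{equation}
see also \cite{DM}. At a fixed rate this is $O(1)$ bits out of $\log n$. Kruglik et al.\ \cite{Kruglik} asked whether this scheme survives errors. They showed that the answers \eqref{eq:GW} form a code of distance at least $\lfloor r/q^{\ell-1}\rfloor$, and gave much stronger bounds for $k\le q$ and for $k$ up to about $\sqrt n$. For a fixed rate and fixed $q$, their results guarantee a bounded number of errors. The study of the scheme \eqref{eq:GW} with errors is continued in \cite{Kim}.

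This leaves two questions about RS codes of fixed rate:
\begin{itemize}
\item[(i)] How many errors can be corrected with a constant number of bits per helper?
\item[(ii)] More generally, how does the optimal bandwidth depend on the number of errors?
\end{itemize}
For linear schemes our answer is as follows.

\begin{theorem}\label{thm:main}
Fix $R\in(0,1)$. Let $n=2^L$, where $L$ is a sufficiently large power of two, let $k=\lceil Rn\rceil$, and let $0\le e<(n-k)/2$. The smallest bandwidth of a linear scheme that repairs a node of the full-length RS code over $\ff_n$ and corrects $e$ errors is
$$
\Theta\Big(\frac{n\log n}{\log (n/(e+1))}\Big)\ \text{bits},
$$
with constants that depend only on $R$. The upper bound is attained by an explicit scheme that runs in polynomial time. The lower bound holds for all large $n$ and for every RS code of length $n$ and dimension $k$ over any finite field.
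\end{theorem}

The two halves of this theorem are proved in sharper form in Theorems \ref{thm:scheme} and \ref{thm:bound}. Consider the full-length code over $\ff_{q^\ell}$ with $r\approx\rho n$, and suppose that each helper sends one symbol of $\ff_q$. These theorems place the largest number of correctable errors between
\begin{equation}\label{eq:bracket}
\lfloor\rho q/2\rfloor^{\ell}-1\qquad\text{and}\qquad C(\rho)\,(\rho q+1-\rho)^{\ell}.
\end{equation}
In particular, $n^{1-\epsilon}$ errors can be corrected with $O(1/\epsilon)$ bits per helper. Our scheme differs from \eqref{eq:GW} only in that $1/(x-\alpha)$ is replaced by a high power of $x-\alpha$. Some change is necessary: at rates above $1/2$ and for even $\ell$, the scheme \eqref{eq:GW} cannot correct $\sqrt n/2$ errors, whatever the value of $q$ (Proposition \ref{prop:GW}).

On the other hand, a constant fraction of errors forces $\Omega(n\log n)$ bits, the order of the naive repair. A small constant fraction of helpers \emph{known} to be unavailable costs only $O(n)$ bits, since one can apply the scheme of \cite{GW} to the punctured code. So over small fields errors are much more expensive than unavailable helpers. Theorem \ref{thm:nonlinear} shows that a weaker form of this separation holds for nonlinear schemes.

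We use several known ideas. Bounding a weight by the rank of a triangular matrix of syndromes goes back to \cite{vLW,FR}, and our decoder is the majority voting of Feng and Rao \cite{FR} and Duursma \cite{Duursma}. Multipliers that shift the spectrum of a codeword before the trace is taken were used in \cite{SW} to compute linear functions of the data. The Fourier estimate in Sec.~\ref{sec:nonlinear} follows the approach of \cite{BDIR} to leakage resilience. The new ingredients are the choice of the exponent in Sec.~\ref{sec:exponent} and the dimension bound of Lemma \ref{lem:dim}.

Sec.~\ref{sec:example} explains the scheme on a code of length $256$. The general construction is in Sec.~\ref{sec:scheme}, and the converse results are in Sec.~\ref{sec:bound}.

\section{A simple example}\label{sec:example}

\subsection{Preliminaries}

The dual of $\cC$ consists of the vectors $(v_xg(x))_{x\in\Omega}$ with $\deg g<r$, for some fixed nonzero $v_x\in F$.

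In this section and the next one, $F=\ff_{q^\ell}$, $N=q^\ell$, and $\tr(u)=u+u^q+\dots+u^{q^{\ell-1}}$. Every function $w:F^*\to F$ has a unique expansion
$$
w(x)=\sum_{j\in\mathbb Z_{N-1}}\hat w(j)x^j,\qquad \hat w(j)=-\sum_{x\in F^*}w(x)x^{-j}.
$$
The residues $q^sj \bmod (N-1)$ are called the \emph{conjugates} of $j$. Multiplication by $q$ shifts the $\ell$ base-$q$ digits of $j$ cyclically, and this remains true for expansions in which negative digits are allowed.

To construct a scheme it is enough to treat the case $\Omega=F$, $\alpha=0$. Indeed, let $P(x)=\prod_{z\in F\setminus\Omega}(x-z)$. The polynomial $f(x+\alpha)P(x+\alpha)$ has degree less than $N-r$, and its value at $0$ determines $f(\alpha)$. Each of its other values is either known to one helper or known to be zero. This reduction preserves $r$.

So let $f(x)=\sum_{i<k}f_ix^i$ with $k<N$, and suppose that $f_0=f(0)$ is lost. We fix an integer $\nu$ and ask helper $x$ for
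\begin{equation}\label{eq:answer}
y(x)=\tr\big(x^\nu f(x)\big)=\sum_{s=0}^{\ell-1}\sum_{i=0}^{k-1}f_i^{q^s}x^{q^s(\nu+i)}.
\end{equation}
The scheme \eqref{eq:GW} is the case $\nu=-1$. Define the \emph{window}
$$
I=\{\nu,\nu+1,\dots,\nu+k-1\}\subseteq\mathbb Z_{N-1}.
$$
Two facts can be read off from \eqref{eq:answer}:
\begin{align}
\hat y(j)&=0 &&\text{if no conjugate of $j$ is in $I$},\label{eq:zero}\\
\hat y(\nu)&=f(0) &&\text{if $q^s\nu\notin I$ for $s=1,\dots,\ell-1$}.\label{eq:diag}
\end{align}

\subsection{A code of length $256$}

Take $q=16$, $\ell=2$, $k=128$, and $\nu=64$. The window is $\{64,\dots,191\}$, so it contains no integer $j$ with $|j|<64$ modulo $255$. Consider the $32$ integers
$$
A=\{16a_1+a_0:\ 0\le a_1\le7,\ 0\le a_0\le3\}.
$$
For $a<a'$ in $A$ we have $\nu+a-a'=16\delta_1+\delta_0$ with $-3\le\delta_1\le4$ and $|\delta_0|\le3$. This number lies between $-51$ and $63$, and its conjugate $16\delta_0+\delta_1$ lies between $-51$ and $52$. Hence $\hat y(\nu+a-a')=0$. The other conjugate of $\nu$ is $4$, so $\hat y(\nu)=f(0)$.

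It follows that the $32\times32$ matrix $(\hat y(\nu+a-a'))_{a,a'\in A}$ is triangular with $f(0)$ on the diagonal. It is also a sum of $\wt(y)$ matrices of rank one, where $\wt$ is the Hamming weight. Thus $f(0)\ne0$ implies $\wt(y)\ge32$, and the scheme corrects $15$ errors. It downloads $1020$ bits, while the naive repair with $15$ errors downloads $8(128+30)=1264$ bits. With the same bandwidth as ours, the bounds of \cite{Kruglik} guarantee $3$ errors.

The point of the example is that the low digit of $\nu$ can be moved in both directions without bringing the conjugate into the window. In general there are $\ell-1$ such digits, and the size of the triangular matrix grows exponentially with $\ell$.

\subsection{A limitation of the choice $\nu=-1$}

The following proposition shows that no analysis of the scheme \eqref{eq:GW} can give the upper bound in Theorem \ref{thm:main}.

\begin{proposition}\label{prop:GW}
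Let $t\ge2$ divide $\ell$ and let $k\ge N-N/t+1$. There is a polynomial $f$ with $\deg f<k$ and $f(0)=1$ such that $\tr(f(x)/x)\ne0$ for fewer than $N^{1/t}$ points $x\in F^*$.
\end{proposition}

\begin{proof}
Let $j=\ell/t$ and $K=\ff_{q^j}$. Put $w(x)=\tr_{K/\ff_q}(1/x)$ for $x\in K^*$ and $w(x)=0$ elsewhere. For $1\le a\le N-1$, the coefficient $\hat w(-a)$ equals $1$ if $a$ is congruent to a power of $q$ modulo $q^j-1$, and equals $0$ otherwise.

Suppose that $\hat w(-a)\ne0$ and that all base-$q$ digits of $a$ are less than $q/t$. Reduction modulo $q^j-1$ adds up the digits in groups of $t$, and no carries occur. So the digit sum of $a$ is $1$, and $-a$ is conjugate to $-1$. If instead some digit is at least $q/t$, then $a$ has a conjugate $a'\ge N/t$, and $-a'\equiv N-1-a'\in[0,k-2]$.

Thus every conjugacy class in the support of $\hat w$ has a representative in $\{-1,0,\dots,k-2\}$. Since $w$ takes values in $\ff_q$, it can be written as $\tr(\sum_iu_ix^i)$, where $i$ runs over these representatives. The class of $-1$ has $\ell$ elements, so $u_{-1}=\hat w(-1)=1$. Take $f(x)=\sum_iu_ix^{i+1}$.
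\end{proof}

\section{Correcting errors with one subfield symbol per helper}\label{sec:scheme}

The goal of this section is the following result.

\begin{theorem}\label{thm:scheme}
Let $\cC$ be an RS code over $\ff_{q^\ell}$, with any evaluation set, and suppose that $r\ge2hq^{\ell-1}$ for an integer $h\ge1$. Every node of $\cC$ has a linear repair scheme that downloads one symbol of $\ff_q$ from each helper and corrects any $e<h^\ell$ errors. The repair takes time polynomial in $q^\ell$.
\end{theorem}

As explained above, we assume that $\Omega=F$, $\alpha=0$, and $k=N-r$.

\subsection{The repair scheme}

\begin{definition}\label{def:adm}
A pair $(\nu,A)$, where $A$ is a finite set of integers, is \emph{admissible} if
\begin{itemize}
\item[(a)] $q^s\nu\notin I$ for $s=1,\dots,\ell-1$;
\item[(b)] for all $a<a'$ in $A$, no conjugate of $\nu+a-a'$ is in $I$.
\end{itemize}
\end{definition}

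\begin{proposition}\label{prop:vote}
If $(\nu,A)$ is admissible and $2e<|A|$, then $f(0)$ can be found from the answers \eqref{eq:answer} in the presence of $e$ errors, in time polynomial in $N$ and $|A|$.
\end{proposition}

\begin{proof}
Let $A=\{a_1<\dots<a_M\}$. Suppose that we receive $z=y+\varepsilon$, where $\wt(\varepsilon)\le e$. Consider the $M\times M$ matrix
$$
E_{ij}=\hat\varepsilon(\nu+a_i-a_j)=-\sum_{x\in F^*}\varepsilon(x)x^{-\nu}\,x^{-a_i}x^{a_j}.
$$
The last expression shows that $\rank E\le e$. By \eqref{eq:zero}, for $i<j$ we have $E_{ij}=\hat z(\nu+a_i-a_j)$, so the entries above the diagonal are known. By \eqref{eq:diag}, all the diagonal entries are equal to $\hat z(\nu)-f(0)$. It remains to find this common value.

Let $\varrho(i,j)$ be the rank of the submatrix of $E$ in rows $\le i$ and columns $\ge j$. Call $i$ a \emph{voter} if
$$
\varrho(i-1,i)=\varrho(i-1,i+1)=\varrho(i,i+1).
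$$
This condition involves only known entries. Let $B$ be the submatrix in rows $<i$ and columns $>i$. For a voter, the part of column $i$ above the diagonal has the form $B\xi$, and the part of row $i$ to the right of the diagonal has the form $\eta B$. The \emph{vote} of $i$ is $\eta B\xi$. It is the only value of $E_{ii}$ for which $\varrho(i,i)=\rank B$. The decoder computes all the votes by Gaussian elimination and takes the most frequent one.

We show that most votes are correct. The numbers $\varrho(i,j)$ do not change if we add a multiple of a row to a later row, or a multiple of a column to an earlier column. These operations bring $E$ to a matrix with at most one nonzero entry in each row and column: take the last nonzero entry of the first nonzero row, clear its row and column, and repeat. Call the remaining nonzero entries \emph{pivots}. There are at most $e$ of them, and $\varrho(i,j)$ counts the pivots in rows $\le i$ and columns $\ge j$.

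Suppose that $p_1$ pivots lie above the diagonal and $p_0$ lie on it. An index $i$ fails to be a voter only if a pivot above the diagonal lies in row $i$ or column $i$. A voter $i$ is wrong only if $(i,i)$ is a pivot. So at most $p_0$ votes are wrong, and the number of correct votes is at least
$$
M-2p_1-p_0>2e-2p_1-p_0\ge p_0. \qedhere
$$
\end{proof}

\subsection{The choice of the exponent}\label{sec:exponent}

\begin{proof}[Proof of Theorem \ref{thm:scheme}]
Note that $2h<q$ because $r<N$. Put
$$
\nu=hq^{\ell-1},\qquad
A=\Big\{\sum_{s=0}^{\ell-1}a_sq^s:\ 0\le a_{\ell-1}<2h,\ \ 0\le a_s<h\text{ for }s<\ell-1\Big\}.
$$
Then $|A|=2h^\ell$, and by Proposition \ref{prop:vote} it suffices to check that $(\nu,A)$ is admissible. Since $k\le N-2\nu$, the window is contained in $\{\nu,\dots,N-1-\nu\}$. Therefore no integer $j$ with $|j|<\nu$ belongs to $I$ modulo $N-1$.

Let $a\le a'$ be elements of $A$. Their leading digits satisfy $a_{\ell-1}\le a'_{\ell-1}$, so
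$$
j:=\nu+a-a'=\sum_{s=0}^{\ell-1}\delta_sq^s,\qquad
-(h-1)\le\delta_{\ell-1}\le h,\qquad |\delta_s|\le h-1\ \ (s<\ell-1).
$$
For $1\le s\le\ell-1$, the conjugate $q^sj$ is represented by a cyclic shift of these digits. Its leading digit is at most $h-1$ in absolute value, and its other digits are at most $h$ in absolute value. So the absolute value of this representative is at most
$$
(h-1)q^{\ell-1}+h\,\frac{q^{\ell-1}-1}{q-1}<hq^{\ell-1}=\nu,
$$
and $q^sj\notin I$. Taking $a=a'$, we obtain condition (a).

For (b) it remains to consider $j$ itself when $a<a'$. Clearly $j<\nu$. All the digits $\delta_s$ are at least $-(h-1)$, so the same estimate gives $j>-\nu$. Hence $j\notin I$.
\end{proof}

\begin{remark}
The questions put to the helpers do not depend on $e$ or on which helpers respond. Two codewords with different values of $c_\alpha$ give different answers in at least $2h^\ell$ places. So $c_\alpha$ is still determined if $e$ answers are wrong and $e'$ are missing, as long as $2e+e'<2h^\ell$.
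\end{remark}

\subsection{One bit per helper}

Theorem \ref{thm:scheme} needs a subfield of size at least $4/\rho$ to correct any errors, where $\rho=r/N$. At low rates the prime field is enough, and no condition on the divisors of $\ell$ is required.

\begin{proposition}\label{prop:binary}
Let $t\ge2$, $\ell\ge2t+2$, $N=2^\ell$, and $k\le N/4^t$. The full-length RS code over $\ff_N$ has a polynomial-time repair scheme that downloads one bit per helper and corrects any
$$
e<\tfrac1{16}\,(N/4^t)^{1-2/(2t-1)}
$$
errors.
\end{proposition}

\begin{proof}
Let $m=\ell-2t$, and let $\nu$ have the binary expansion $(01)^t0^m$, with the most significant bit first. Every element of $I$ begins with $(01)^t$. This word occurs only once in the cyclic string of $\nu$, which gives condition (a).

Number the positions from $0$, starting at the least significant bit. Let $Z$ consist of $m-2$, $m-1$, and all the positions in $[0,m)$ that are congruent to $0$ or $-1$ modulo $2t-1$. Let $A$ be the set of integers in $[0,2^m)$ whose bits in $Z$ are zero. We have $|Z|\le2m/(2t-1)+3$, so $|A|>2e$.

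For $a<a'$ in $A$, the expansion of $\nu+a-a'$ is $(01)^{t-1}00$ followed by the $m$ bits of $2^m+a-a'$. If $i,i+1\in Z$, then bits $i$ and $i+1$ are equal, because both are equal to the borrow into position $i$. Bits $m$ and $m+1$ are both zero, and so are the cyclically adjacent bits $\ell-1$ and $0$. Around the cycle, these pairs of equal bits start at most $2t-1$ positions apart. Therefore any $2t$ consecutive positions contain such a pair, and the word $(01)^t$ does not occur. This gives (b), and Proposition \ref{prop:vote} applies.
\end{proof}

\section{A bound for every RS code}\label{sec:bound}

From now on $F$ is any finite field and $p$ is its characteristic. For $0<\rho<1$ and $Q>1$ put
$$
\gamma_\rho(Q)=\log_Q\frac1{\rho+(1-\rho)/Q}.
$$
The function $\psi(u)=-\ln(\rho+(1-\rho)e^{-u})$ is concave and increases from $\psi(0)=0$ to $\ln(1/\rho)$. Since $\gamma_\rho(Q)=\psi(\ln Q)/\ln Q$, the function $\gamma_\rho$ is decreasing. Also $0<\gamma_\rho\le1$.

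\begin{theorem}\label{thm:bound}
For each $0<\rho<1$ there is a constant $C(\rho)$ with the following property. Consider a linear scheme that repairs a node of an RS code of redundancy $r$ and corrects $e$ errors. Suppose that $m\ge r/\rho$ of the helpers send at most $\log Q$ bits each, where $Q\ge2$. Then
$$
2e+1\le C(\rho)\,m^{1-\gamma_\rho(Q)}.
$$
\end{theorem}

Nothing is assumed about the remaining helpers. For $Q=q$ and $m<q^\ell$ this gives the upper estimate in \eqref{eq:bracket}.

\subsection{Spaces of polynomials with few values}

The proof rests on the fact that a linear scheme with short answers has few parity checks at its disposal. For a set $V$ of polynomials we write $V(x)=\{g(x):g\in V\}$.

\begin{lemma}\label{lem:dim}
Let $\Omega\subseteq F$ be a set of $n$ points, let $0<\rho<1$, and let $b\ge1$ be an integer. Let $V\subset F[x]$ be an $\ff_p$-linear space of polynomials of degree less than $\rho n$ such that $\dim_{\ff_p}V(x)\le b$ for all $x\in\Omega$. Then
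$$
\dim_{\ff_p}V\le8\rho^{-3}\,b\,n^{1-\gamma},\qquad\text{where }\gamma=\gamma_\rho(p^b).
$$
\end{lemma}

The idea is to extend scalars to $F$ and to multiply $V$ by more and more powers of $x$. The Frobenius twists of $V$ lie in different RS codes, and each twist in turn forces the dimension to grow. The final space still has dimension at most $nb$, so $V$ must have been small.

\begin{proof}
In this proof $r$ denotes the real number $\rho n$. Put
$$
\kappa_\delta=\rho+(1-\rho)p^{-\delta},\qquad\kappa=\kappa_b=p^{-b\gamma},\qquad J=\lfloor\log_p(r/4)\rfloor.
$$
We will show that
\begin{equation}\label{eq:goal}
\dim_{\ff_p}V\le\frac{2nb}{\rho}\,\kappa^{(J+1)/b-1}.
\end{equation}
This implies the lemma, because $\kappa\ge\rho$ and $\kappa^{(J+1)/b}=p^{-\gamma(J+1)}\le(r/4)^{-\gamma}\le(4/\rho)n^{-\gamma}$. Evaluation on $\Omega$ is injective on $V$, so $\dim_{\ff_p}V\le nb$. Hence \eqref{eq:goal} is trivial for $J<b$, and we assume that $J\ge b$.

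\emph{Step 1: Extension of scalars.} Let
$$
\mathscr W=\bigoplus_{x\in\Omega}F\otimes_{\ff_p}V(x).
$$
This is an $F$-linear space of dimension at most $nb$. Evaluation embeds $U=F\otimes_{\ff_p}V$ in $\mathscr W$, and $\dim_FU=\dim_{\ff_p}V$. All further dimensions are over $F$. Let $X$ be the operator on $\mathscr W$ that multiplies the summand with index $x$ by the scalar $x$. For $i\ge0$ let $\lambda_i:\mathscr W\to F^\Omega$ be the $F$-linear map that acts on each summand by $a\otimes v\mapsto av^{1/p^i}$. These maps have the following properties.
\begin{itemize}
\item[(a)] Any $b$ consecutive maps $\lambda_i$ have trivial common kernel. This is because the Moore matrix of a basis of $V(x)$ is nonsingular \cite[Lemma 3.51]{LN}.
\item[(b)] We have $\lambda_i(Xw)(x)=x\,\lambda_i(w)(x)$. In particular, $\ker\lambda_i$ is invariant under $X$.
\item[(c)] The function $t_i=x^{1/p^i}$ takes $n$ distinct values on $\Omega$. Every element of $\lambda_i(U)$ is a polynomial in $t_i$ of degree less than $r$, and multiplication by $x$ is multiplication by $t_i^{p^i}$.
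\end{itemize}

For $0\le j\le J$ define
$$
m_j=\lfloor(n-r)/p^j\rfloor,\qquad U_j=U+XU+\dots+X^{m_j}U.
$$
If $i\le j$, then the elements of $\lambda_i(U_j)$ are polynomials in $t_i$ of degree less than $r+m_jp^i\le n$. Such polynomials are determined by their values on $\Omega$, so their degrees are well defined.

For a subspace $W\subseteq\mathscr W$ and for $j\ge b-1$, $0\le\delta\le b-1$, put
$$
d_\delta(W,j)=\dim\lambda_{j-\delta}\Big(W\cap\bigcap_{j-\delta<i\le j}\ker\lambda_i\Big).
$$
By (a), $\sum_{\delta=0}^{b-1}d_\delta(W,j)=\dim W$.

\emph{Step 2: Growth from $U_j$ to $U_{j-1}$.} Fix $j$ with $b\le j\le J$, and write
$$
d_\delta=d_\delta(U_j,j)\quad(0\le\delta\le b-1),\qquad d_b=0,\qquad
d'_\delta=d_{\delta-1}(U_j,j-1)\quad(1\le\delta\le b).
$$
For $1\le\delta<b$, both $d_\delta$ and $d'_\delta$ are dimensions of images under $\lambda_{j-\delta}$, and the second one involves one kernel fewer. Therefore
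\begin{equation}\label{eq:shift}
d'_\delta\ge d_\delta\quad(1\le\delta\le b),\qquad\sum_{\delta=1}^b(d'_\delta-d_\delta)=d_0.
\end{equation}

Now fix $\delta\in\{1,\dots,b\}$ and put $i=j-\delta$ and $\Delta=m_{j-1}-m_j$. Let $Y$ be the space of polynomials in $t_i$ whose dimension is $d'_\delta$ by definition. The nonzero elements of $Y$ have exactly $d'_\delta$ different degrees. Each residue class modulo $p^i$ contains at most $\lceil r/p^i\rceil+m_j$ of these degrees.

By (b) and (c), the space that defines $d_{\delta-1}(U_{j-1},j-1)$ contains $t_i^{ap^i}Y$ for $a=0,\dots,\Delta$. All the degrees here are less than $n$ because $i\le j-1$. So every residue class that occurs among the degrees of $Y$ gains at least $\Delta$ new degrees. Consequently,
$$
d_{\delta-1}(U_{j-1},j-1)\ge d'_\delta\,\frac{\lceil r/p^i\rceil+m_{j-1}}{\lceil r/p^i\rceil+m_j}
\ge d'_\delta\,\frac{n\kappa_{\delta-1}-p^i}{n\kappa_\delta+p^i}.
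$$
We have $n\kappa_{\delta-1}\ge n\kappa_\delta\ge r$ and $p^i\le p^{j-1}$. With $\eta_j=2p^{j-1}/r$ we obtain
\begin{equation}\label{eq:grow}
d_{\delta-1}(U_{j-1},j-1)\ge(1-\eta_j)\,\frac{\kappa_{\delta-1}}{\kappa_\delta}\,d'_\delta.
\end{equation}

\emph{Step 3: A potential function.} For $0\le\delta\le b$ let $w_\delta=\kappa^{\delta/b}/\kappa_\delta$. The function $\delta\mapsto\ln\kappa_\delta$ is convex and vanishes at $0$, so $\kappa_\delta\le\kappa^{\delta/b}$. Thus $w_0=1$ and $1\le w_\delta\le1/\rho$. Put
$$
\Phi_j=\sum_{\delta=0}^{b-1}w_\delta\,d_\delta(U_j,j),\qquad\text{so that}\qquad\dim U\le\Phi_j\le nb/\rho.
$$
Since $w_{\delta-1}\kappa_{\delta-1}/\kappa_\delta=\kappa^{-1/b}w_\delta$, inequality \eqref{eq:grow} gives
$$
\Phi_{j-1}\ge(1-\eta_j)\,\kappa^{-1/b}\sum_{\delta=1}^bw_\delta d'_\delta.
$$
By \eqref{eq:shift} and $w_\delta\ge1$, the last sum is at least $d_0+\sum_{\delta=1}^{b}w_\delta d_\delta=\Phi_j$. Hence
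$$
\Phi_{j-1}\ge(1-\eta_j)\kappa^{-1/b}\Phi_j,\qquad j=b,\dots,J.
$$
Finally, $\sum_{j\le J}\eta_j\le2p^J/r\le1/2$, so $\prod_j(1-\eta_j)\ge1/2$. We conclude that
$$
nb/\rho\ge\Phi_{b-1}\ge\tfrac12\,\kappa^{-(J-b+1)/b}\dim U,
$$
which is \eqref{eq:goal}.
\end{proof}

\begin{remark}
Lemma \ref{lem:dim} is tight up to the factor $8\rho^{-3}$. Let $Q=p^b$, $\Omega=\ff_{Q^\ell}$, and $2\le D<Q$. The $\ff_Q$-valued polynomials in which every exponent has all its base-$Q$ digits less than $D$ form a space of dimension $bD^\ell$ over $\ff_p$. Their degrees are less than $\rho n$ for $\rho=(D-1)/(Q-1)$, and for this $\rho$ we have $n^{1-\gamma}=D^\ell$. Spaces of this kind come from BCH codes and were used in \cite{GR} to limit the list recovery of RS codes.
\end{remark}

\subsection{Proof of Theorem \ref{thm:bound}}

In a linear scheme, the answer of helper $x$ is equivalent to the values $\tr_{F/\ff_p}(sc_x)$, $s\in S_x$, for some $\ff_p$-subspace $S_x\subseteq F$. It takes $\dim S_x\cdot\log p$ bits. Let $H$ be the set of $m$ helpers in the statement, and let $b=\lfloor\log_pQ\rfloor$, so that $\dim S_x\le b$ for $x\in H$. Define
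$$
V=\{g\in F[x]:\ \deg g<r,\ \ v_xg(x)\in S_x\text{ for all }x\in\Omega\setminus\{\alpha\}\}.
$$

Let $T$ be any set of at most $2e$ helpers. The answers outside $T$ determine $c_\alpha$. By linearity, there are $s_x\in S_x$ such that
$$
\tr_{F/\ff_p}\Big(c_\alpha+\sum_{x\notin T\cup\{\alpha\}}s_xc_x\Big)=0\qquad\text{for all }c\in\cC.
$$
The code is $F$-linear, so the expression under the trace vanishes on $\cC$. Its coefficients therefore form a dual codeword. This shows that
\begin{equation}\label{eq:survive}
\text{for every such $T$, some nonzero $g\in V$ vanishes on $T$.}
\end{equation}
A nonzero $g\in V$ cannot vanish on all of $H$, because $r\le m$. In particular, $b\ge1$.

We now construct $T$ greedily. Start with $V_0=V$. If $V_t\ne0$, choose $x\in H$ for which $\mu_t=\dim V_t(x)\ge1$ is largest, and let $V_{t+1}=\{g\in V_t:g(x)=0\}$. This step lowers the dimension by $\mu_t$, and the sequence $\mu_t$ does not increase. Let $\tau\le m$ be the number of steps needed to reach the zero space. By \eqref{eq:survive}, $\tau\ge2e+1$.

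Put $b_i=\lfloor b/2^i\rfloor$ and $\gamma_i=\gamma_\rho(p^{b_i})$ for all $i\ge0$ with $b_i\ge1$. Consider the steps with $\lfloor b_i/2\rfloor<\mu_t\le b_i$. At the first of them, Lemma \ref{lem:dim} applied on $H$ gives $\dim V_t\le8\rho^{-3}b_im^{1-\gamma_i}$. Each of them lowers the dimension by at least $b_i/2$. Therefore
\begin{equation}\label{eq:tau}
2e+1\le\tau\le16\rho^{-3}\,m\sum_im^{-\gamma_i}.
\end{equation}

Let $\theta=m^{-\gamma_\rho(Q)}$. If $\theta>1/2$, then $\tau\le m\le2m\theta$ and we are done. So let $\theta\le1/2$. Every term of the sum in \eqref{eq:tau} is at most $\theta$, because $\gamma_\rho$ is decreasing. Put $u_i=b_i\ln p$, so that $\ln2\le u_{i+1}\le u_i/2$. Choose $u_*=u_*(\rho)$ such that $\psi(u_*)\ge\frac34\ln(1/\rho)$. The number of indices with $u_i<u_*$ is bounded in terms of $\rho$. If $u_{i+1}\ge u_*$, then
$$
\gamma_{i+1}\ge\frac{3\ln(1/\rho)}{4u_{i+1}}\ge\frac{3\ln(1/\rho)}{2u_i}\ge\frac32\gamma_i.
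$$
So the terms with $u_i\ge u_*$ add up to at most $\sum_{i\ge0}\theta^{(3/2)^i}=O(\theta)$. The whole sum in \eqref{eq:tau} is thus at most $\theta$ times a constant that depends on $\rho$. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:main}}

Write $\Lambda=\log(n/(e+1))$. Since $2e<r<n$, we have $1\le\Lambda\le\log n$.

\emph{Lower bound.} Consider a linear scheme with bandwidth $B$, and let $\beta=2B/(Rn)$. Fewer than $Rn/2$ helpers send more than $\beta$ bits. For large $n$, the number $m$ of the other helpers satisfies $r\le\rho m$ with $\rho=(1-R)/(1-2R/3)<1$. If $\beta<1$, then these helpers send nothing, and fewer than $k$ helpers remain, which is impossible.

So we may apply Theorem \ref{thm:bound} with $Q=2^\beta\ge2$. We have $\gamma_\rho(Q)\ge c/\beta$, where $c=\log(2/(1+\rho))$. Hence $e+1\le C(\rho)n^{1-c/\beta}$, that is,
$$
\beta\ge\frac{c\log n}{\Lambda+\log C(\rho)}.
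$$
Since $\Lambda\ge1$, it follows that $B=\Omega(n\log n/\Lambda)$.

\emph{Upper bound.} Now let $\rho=r/n$, which is at least $(1-R)/2$ for large $n$. If $\Lambda<\log(4/\rho)$, download all the surviving nodes and decode the punctured RS code, which has distance $r>2e$. This takes $O(n\log n)=O(n\log n/\Lambda)$ bits.

Otherwise let $\ell$ be the largest power of two with $\ell\log(4/\rho)\le\Lambda$. Then $\ell$ divides $L$, and $q=2^{L/\ell}\ge4/\rho$. The integer $h=\lfloor\rho q/2\rfloor$ satisfies $r\ge2hq^{\ell-1}$ and $h\ge\rho q/4$, so
$$
h^\ell\ge n(\rho/4)^\ell\ge e+1.
$$
By Theorem \ref{thm:scheme} we can correct $e$ errors by downloading $L/\ell\le2\log(4/\rho)\log n/\Lambda$ bits from each helper. \hfill$\blacksquare$

\subsection{Nonlinear schemes}\label{sec:nonlinear}

Lemma \ref{lem:dim} also gives a bound, although a weaker one, when the helpers use arbitrary functions.

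\begin{theorem}\label{thm:nonlinear}
Fix a prime $p$ and numbers $0<\rho<1/2$, $0<\delta<1$. There is $c>0$ such that the following holds for all large $n$. Suppose that a node of an RS code of length $n$ and redundancy $r\le\rho(n-1)$, over a field of characteristic $p$, has a repair scheme that corrects $e\ge\delta n$ errors. Then some helper has more than $(\log n)^c$ possible answers.
\end{theorem}

We use Marton's concentration inequality \cite{Marton}. If $\pi$ is a product probability measure on a product of $m$ finite sets, then the Hamming distance between two subsets $Y_0,Y_1$ is at most
\begin{equation}\label{eq:Marton}
\sqrt{\tfrac m2\ln\tfrac1{\pi(Y_0)}}+\sqrt{\tfrac m2\ln\tfrac1{\pi(Y_1)}}.
\end{equation}

\begin{proof}
Let $m=n-1$, and suppose that every helper has at most $Q=(\log n)^c$ possible answers. Put
$$
K=4Q/\delta,\qquad a=2/(1-2\rho),\qquad\theta=(2K)^{-a}\le(\delta/8)^2,\qquad b=\lfloor\sqrt{\ln m}\rfloor.
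$$
If $c$ is small enough, then $K/\theta^2\le b$ for all large $n$.

\emph{Step 1: Removing rare answers.} Call an answer of helper $x$ rare if it has probability less than $1/K$ when $c_x$ is uniform. The rare answers have total probability at most $\delta/4$. Modify $\phi_x$ by replacing each rare answer with a fixed most likely one. Let $\pi_x$ be the distribution of the modified answer, and let $\pi=\prod_x\pi_x$.

For $s\in\{0,1\}$, let $P_s$ be the distribution of the vector of modified answers for a uniformly random codeword with $c_\alpha=s$. Each $c_x$, $x\ne\alpha$, is uniform in this experiment, because $k\ge2$. Let $Y_s$ be the set of vectors obtained from those codewords with $c_\alpha=s$ for which at most $\delta m/2$ answers were modified. By Markov's inequality, $P_s(Y_s)\ge1/2$. The distance between $Y_0$ and $Y_1$ is at least $2e-\delta m\ge\delta m$.

\emph{Step 2: Comparing $P_s$ with $\pi$.} Fix $y$ with $\pi(y)>0$. Let $G_x:F\to\mathbb R$ be the indicator of the event that the modified answer equals $y_x$, divided by $\pi_x(y_x)$. Let $\widehat G_x$ be its Fourier transform on the additive group of $F$, with the characters indexed by $F$ through the trace. We normalize it so that $\widehat G_x(0)=1$. Then $|\widehat G_x|\le1$ and $\sum_{u\in F}|\widehat G_x(u)|^2\le K$.

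On the helpers, the codewords with $c_\alpha=s$ form a coset of the shortened code. The dual of this code consists of the words $w=(v_xg(x))_{x\ne\alpha}$ with $\deg g<r$. By Poisson summation,
\begin{equation}\label{eq:poisson}
\frac{P_s(y)}{\pi(y)}\le\sum_w\prod_{x\ne\alpha}|\widehat G_x(w_x)|.
\end{equation}
Let $L_x=\{u:|\widehat G_x(u)|>\theta\}$, so that $|L_x|\le K/\theta^2\le b$. We group the terms of \eqref{eq:poisson} according to the set $H=\{x:w_x\in L_x\}$. Put $r_0=\lceil\rho m\rceil\ge r$.

Suppose that $|H|<2r_0$. Cover $H$ by two disjoint sets of $r_0$ helpers. The coordinates in either set determine $w$, so by the Cauchy--Schwarz inequality this group contributes at most $K^{r_0}\theta^{m-2r_0}$. For large $m$ we have $a(m-2r_0)\ge m$. So all such groups together contribute at most $2^mK^{r_0}\theta^{m-2r_0}\le1$.

Suppose that $|H|\ge2r_0$. For $x\in H$, the coordinate $w_x$ lies in the $\ff_p$-span of $L_x$, which has dimension at most $b$. We apply Lemma \ref{lem:dim} on $H$ with $1/2$ in place of $\rho$. It shows that the group has at most $p^D$ terms, where
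$$
D=64\,b\,m^{1-\gamma_{1/2}(p^b)}\le64\,b\,m\exp\Big(-\frac{\ln(4/3)\ln m}{b\ln p}\Big)=o(m).
$$
Each term is at most $\theta^{m-|H|}$. So all such groups together contribute at most $(1+\theta)^mp^D$.

\emph{Step 3: Concentration.} We have shown that $P_s(y)\le\exp(\theta m+o(m))\,\pi(y)$ for all $y$. Therefore $\pi(Y_s)\ge\exp(-\theta m-o(m))$ for $s=0,1$. Now \eqref{eq:Marton} gives $\delta m\le m\sqrt{2\theta+o(1)}$, which contradicts $\theta\le(\delta/8)^2$.
\end{proof}

\section{Concluding remarks}

We have found the order of the optimal bandwidth of error-correcting linear repair for full-length RS codes of fixed rate over the fields $\ff_{2^L}$, with $L$ a power of two. If each helper sends a $1/\ell$ fraction of its contents, then the fraction of correctable errors is exponentially small in $\ell$, and no other choice of evaluation points in the same field avoids this.

Several questions are not settled here. The bases of the two exponentials in \eqref{eq:bracket} differ by a factor of about two. For fields without suitable subfields, such as $\ff_{2^L}$ with $L$ prime, we correct $n^{1-\epsilon}$ errors with $O(1)$ bits per helper only at low rates (Proposition \ref{prop:binary}). For nonlinear schemes and a constant fraction of errors, Theorem \ref{thm:nonlinear} gives answers of $\Omega(\log\log n)$ bits at rates above $1/2$, while linear schemes need $\Omega(\log n)$ bits at every fixed rate. Finally, the codes of \cite{CYB} combine error correction with optimal access, whereas our helpers may have to read their entire contents. We do not know whether $n^{1-\epsilon}$ errors can be corrected while reading only $O(n)$ bits.

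\end{document}
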